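# A short proof of the asymptotic expansion for bubble meta-screens

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Fitzpatrick, Gontier, Lee and Zhang derived an expansion of the acoustic field reflected by a periodic layer of small bubbles above a Dirichlet wall. It shows that the wall acts as a Neumann boundary at the Minnaert resonance. We give a short proof of this expansion that uses neither Green's functions nor layer potentials. The field is written as a combination of two harmonic functions and a small remainder, and one test function determines the resonant amplitude. The proof covers dimensions two and three, every smooth bubble shape and every angle of incidence, and it gives an estimate in the whole half-space. The printed error bound needs correction in its gradient part and in its uniformity with respect to the contrast. We prove the corrected bound and show that the printed one fails in each of these respects.

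Mathematics Subject Classification: 35C20, 35J05, 35B27.

## 1 Introduction

This article concerns the reflection of sound by a *bubble meta-screen*: a periodic layer of gas bubbles placed in a liquid, close to a wall. Such a layer is much thinner than the wavelength, yet it can change the reflection coefficient by an amount of order one. The cause is the low-frequency resonance of a bubble described by Minnaert [9]. Leroy et al. [7] used this resonance to obtain almost total absorption.

Ammari, Fitzpatrick, Gontier, Lee and Zhang [1] analysed the regime in which the layer has scale $\varepsilon$ and the density ratio is $\delta=\mu\varepsilon^2$. Their main theorem describes the reflected wave and the boundary layer, both at resonance and away from it. Their proof expands the quasi-periodic Green function and uses the spectral properties of the Neumann–Poincaré operator. It then follows the inverse of a $2\times2$ matrix of integral operators to third order in $\varepsilon$. Ammari, Gao and Vrabac [3] treat several resonators per cell, also by expanding layer potentials to third order.

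Subwavelength resonances can also be studied variationally, with a Dirichlet-to-Neumann map on the boundary of the resonators; see Feppon and Ammari [6] and Ammari and Kosche [4]. The work closest to ours in method is that of Ammari and Gao [2], on the resonances of a screen without a wall. They split the field in each resonator into its mean and a remainder, and they observe that this reduction can be adapted to scattering. To expand their Dirichlet-to-Neumann map, they invert the quasi-periodic single-layer potential.

Our main result is a direct proof of the expansion of [1]. We use the splitting of [2], but place the Dirichlet-to-Neumann map on a horizontal plane, as is classical for gratings [5]. There it is an explicit Fourier multiplier. A change of gauge, familiar from magnetic Schrödinger operators, removes the Bloch phase near the bubble. Two steps remain. Elliptic estimates on a fixed cell show that the field is close to a combination of two harmonic functions. Testing the equation against one of them then gives the resonant amplitude, including its radiative damping. No higher-order corrector is computed, and no result of [1] is used.

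Section 2 states the theorem and compares it with the printed statement in [1], which is not correct as written. Section 3 contains the proof. Section 4, which the proof does not use, gives the counterexamples to the printed statement.

## 2 Statement of the problem

Let $d\in\{2,3\}$, and write $x=(\bar x,x_d)$ and $\mathbb R^d_+=\{x_d>0\}$. The complex conjugate of $v$ is denoted by $v^*$. Let $\mathcal R$ be a lattice of $\mathbb R^{d-1}$, with reciprocal lattice $\mathcal R^*$ and cell $\Gamma=\mathbb R^{d-1}/\mathcal R$.

The reference bubble $D$ is a bounded connected open set with smooth boundary and outward normal $\nu$. Its closure lies in $\mathbb R^d_+$, and the lattice translates of $\overline D$ are pairwise disjoint. We fix $L\ge\max_{\overline D}x_d$ and set

$$\Omega^\varepsilon=\bigcup_{R\in\mathcal R}\varepsilon(D+R),\qquad S_a=\mathbb R^{d-1}\times(a,\infty).$$

Fix wave numbers $k,k_b>0$ and a vector $\mathbf k=(\bar k,k_d)$ with $|\mathbf k|=k$ and $k_d>0$. For $\delta=\mu\varepsilon^2$ and an incident amplitude $u_0\in\mathbb C$, the pressure solves

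$$\begin{cases}
(\Delta+k^2)U^\varepsilon=0&\text{in }\mathbb R^d_+\setminus\overline{\Omega^\varepsilon},\\
(\Delta+k_b^2)U^\varepsilon=0&\text{in }\Omega^\varepsilon,\\
U^\varepsilon|_+=U^\varepsilon|_-,\quad \partial_\nu U^\varepsilon|_-=\delta\,\partial_\nu U^\varepsilon|_+&\text{on }\partial\Omega^\varepsilon,\\
U^\varepsilon=0&\text{on }\partial\mathbb R^d_+,\\
U^\varepsilon-u_0e^{-i\mathbf k\cdot X}\text{ is outgoing.}
\end{cases}\tag{2.1}$$

The signs $+$ and $-$ denote exterior and interior traces. The last condition has its usual meaning. The function

$$u(x):=e^{i\varepsilon\bar k\cdot\bar x}\,U^\varepsilon(\varepsilon x)$$

is $\mathcal R$-periodic, and for $x_d>L$ it has the form

$$u(x)=u_0e^{-i\varepsilon k_dx_d}+\sum_{\ell\in\mathcal R^*}q_\ell\,e^{i\ell\cdot\bar x-\beta_\ell x_d}.\tag{2.2}$$

Here $\beta_0=-i\varepsilon k_d$. For $\ell\ne0$ we set $\beta_\ell=(|\ell-\varepsilon\bar k|^2-\varepsilon^2k^2)^{1/2}$, which is positive when $\varepsilon$ is small. The reflection coefficient is $R_\varepsilon=q_0/u_0$.

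Let $\alpha_0$ and $\alpha_1$ be the continuous periodic functions that are harmonic in $\mathbb R^d_+\setminus\overline{\Omega^1}$, vanish on $\partial\mathbb R^d_+$, satisfy

$$\alpha_0=1,\qquad\alpha_1=x_d\qquad\text{on }\overline{\Omega^1},$$

and tend exponentially fast to constants $\alpha_{0,\infty}$, $\alpha_{1,\infty}$ as $x_d\to\infty$. The periodic capacity and the first moment are

$$\mathcal C=-\int_{\partial D}\partial_\nu\alpha_0|_+,\qquad M_1=-\frac1{\mathcal C}\int_{\partial D}x_d\,\partial_\nu\alpha_0|_+ .$$

These are the constants $C^+_{D,\mathcal R}$ and $M_1$ of [1], where the density $-\mathcal C^{-1}\partial_\nu\alpha_0|_+$ is called $\psi_0^+$. Both are positive by Lemma 3.1. The scattering function $g_s$ is defined by

$$\mu_M=\frac{k_b^2|D|}{\mathcal C},\qquad
\Lambda=1-\frac{\mu_M}{\mu}-i\varepsilon\,\frac{k_dM_1^2\mathcal C}{|\Gamma|},\qquad
g_s=\frac{\varepsilon M_1}{\Lambda}.$$

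The expansion of [1] consists of the field without bubbles, a reflected wave and a boundary layer:

$$\begin{aligned}
U_0(X)&=-2iu_0\,e^{-i\bar k\cdot\bar X}\sin(k_dX_d),\\
U_1^\varepsilon(X)&=2iu_0k_d\,e^{i(k_dX_d-\bar k\cdot\bar X)}\,(\varepsilon\alpha_{1,\infty}-g_s\alpha_{0,\infty}),\\
U_{\rm BL}^\varepsilon(X,x)&=2iu_0k_d\,e^{-i\bar k\cdot\bar X}\big[\varepsilon(\alpha_1(x)-\alpha_{1,\infty})-g_s(\alpha_0(x)-\alpha_{0,\infty})\big].
\end{aligned}$$

Its error is

$$E^\varepsilon(X)=U^\varepsilon(X)-U_0(X)-U_1^\varepsilon(X)-U^\varepsilon_{\rm BL}(X,X/\varepsilon).$$

**Theorem 2.1.** *There are constants $\varepsilon_0,\gamma,C>0$, independent of $\varepsilon$, $\mu$ and $u_0$, with the following property. For all $\varepsilon,\mu>0$ such that $\varepsilon+\delta\le\varepsilon_0$, problem (2.1) has a unique solution, and on $\mathbb R^d_+\setminus\partial\Omega^\varepsilon$*

$$|E^\varepsilon(X)|\le C\eta,\qquad|\nabla E^\varepsilon(X)|\le C\eta\,\big(1+\varepsilon^{-1}e^{-\gamma X_d/\varepsilon}\big),\tag{2.3}$$

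*where*

$$\eta=|u_0|\,(\varepsilon+\delta)\,(\varepsilon+|g_s|).$$

*The term $U^\varepsilon_{\rm BL}(X,x)$ decays exponentially in $x_d$.*

Fix $\mu_0,\mu_1>0$ and suppose that $\mu_0\le\mu\le\mu_1/\varepsilon$. This includes the regime of [1], where $\mu$ is fixed and $\varepsilon\to0$. Then $\delta\le\mu_1\varepsilon$, and $\varepsilon=O(|g_s|)$ because $\Lambda$ is bounded. Hence (2.3) gives the rate stated in [1]:

$$\|E^\varepsilon\|_{L^\infty(\mathbb R^d_+)}+\varepsilon\|\nabla E^\varepsilon\|_{L^\infty(\mathbb R^d_+)}+\|E^\varepsilon\|_{W^{1,\infty}(S_{\varepsilon|\log\varepsilon|/\gamma})}\le C'|u_0|\,\varepsilon|g_s|.\tag{2.4}$$

The constant $C'$ also depends on $\mu_0$ and $\mu_1$.

Letting $X_d\to\infty$ in (2.3) gives the reflection coefficient. At $\mu=\mu_M$ we have $g_s=i/(k_d\alpha_{0,\infty})$, by (3.3) below, so we recover the second theorem of [1].

**Corollary 2.2.** *Under the assumptions of Theorem 2.1,*

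$$R_\varepsilon=-1+2ik_d(\varepsilon\alpha_{1,\infty}-g_s\alpha_{0,\infty})+O\big((\varepsilon+\delta)(\varepsilon+|g_s|)\big).$$

*For $\mu=\mu_M$ this reads $R_\varepsilon=1+O(\varepsilon)$, so in the limit the screen reflects like a Neumann wall.*

**Remark 2.3.** Theorem 2.1 of [1], in its arXiv version of August 2016, asserts that

$$\|E^\varepsilon\|_{W^{1,\infty}(S_{\varepsilon L})}\le C\varepsilon|g_s|\quad\text{for all }\varepsilon\text{ and all }\mu>0.\tag{2.5}$$

Smallness of the parameters is implicit there: $\delta\ll1$ is a standing assumption, and the proof uses a Neumann series that requires small $\varepsilon$. Estimate (2.3) holds on a larger set than (2.5), and it differs from (2.5) in three further ways:

1. the gradient carries a factor $\varepsilon^{-1}$ inside the boundary layer;
2. $|g_s|$ is replaced by $\varepsilon+|g_s|$, which matters only as $\mu\to0$;
3. $\varepsilon$ is replaced by $\varepsilon+\delta$, which matters only when $\mu\gg1/\varepsilon$.

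Proposition 4.1 shows that the theorem becomes false if any one of these changes is undone. The second change already appears in the last inequality of the proof in [1].

## 3 Proof of Theorem 2.1

Throughout this section, $C$ and the constants in $O(\cdot)$ are independent of $\varepsilon$, $\mu$ and $u_0$. We decrease $\varepsilon_0<1$ finitely many times. We write

$$A=-2iu_0k_d,\qquad\phi=\alpha_0,\qquad\psi=x_d-\alpha_1 ,$$

so that $\phi=1$ and $\psi=0$ in $D$.

### 3.1 Periodic harmonic functions

Let $H=L+3$ and $Y=\Gamma\times(0,H)$. We regard $D$ as a subset of $Y$ and put $Y_+=Y\setminus\overline D$. Let $V$ be the space of functions in $H^1(Y)$ that vanish at $x_d=0$, with the $H^1(Y)$ norm $\|\cdot\|$. Let $V_D$ be the subspace of those that also vanish in $D$. For $w,v\in V$, set

$$\hat v_\ell=\frac1{|\Gamma|}\int_\Gamma v(\bar x,H)\,e^{-i\ell\cdot\bar x}\,d\bar x,\qquad
a_0(w,v)=\int_{Y_+}\nabla w\cdot\nabla v^*+|\Gamma|\sum_{\ell\in\mathcal R^*}|\ell|\,\hat w_\ell\hat v_\ell^* .$$

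The form $a_0$ is Hermitian. It is bounded on $V$ by the trace theorem, and coercive on $V_D$ by the Poincaré inequality.

The Lax–Milgram lemma gives real functions $\alpha_j\in V$, $j=0,1$, with the prescribed values in $D$ and with $a_0(\alpha_j,v)=0$ for all $v\in V_D$. They continue harmonically above $Y$, and for $x_d>L$ they have the form

$$\alpha_j(x)=\alpha_{j,\infty}+\sum_{\ell\ne0}\alpha_{j,\ell}\,e^{i\ell\cdot\bar x-|\ell|x_d}.\tag{3.1}$$

These are the functions of Section 2, and they are smooth on $\overline{Y_+}$. Formula (3.1) proves the exponential decay of $U^\varepsilon_{\rm BL}$.

**Lemma 3.1.** *For every $v\in V$,*

$$a_0(\phi,v)=-\int_{\partial D}\partial_\nu\phi|_+\,v^*,\qquad
a_0(\psi,v)=|\Gamma|\,\hat v_0^*-\int_{\partial D}\partial_\nu\psi|_+\,v^*.\tag{3.2}$$

*The numbers $\mathcal C$, $M_1$, $\alpha_{0,\infty}$ and $\alpha_{1,\infty}$ are positive, and*

$$|\Gamma|\,\alpha_{0,\infty}=\mathcal CM_1.\tag{3.3}$$

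*Proof.* The identities (3.2) are Green's formula in $Y_+$, with the normal derivative at $x_d=H$ computed from (3.1). Taking $v=\phi$ in the first identity gives $\mathcal C=a_0(\phi,\phi)>0$. Taking $v=x_d$ gives $\mathcal CM_1=\int_Y\partial_{x_d}\phi=|\Gamma|\alpha_{0,\infty}$.

For $\sigma>0$, the function $\alpha_j+\sigma x_d$ is nonnegative on $\partial D$, on the wall and for large $x_d$. By the maximum principle it is nonnegative everywhere, and letting $\sigma\to0$ gives $\alpha_j\ge0$. (The same argument shows that $\alpha_j$ is unique.) By the strong maximum principle, $\alpha_j>0$ above the bubbles. Its horizontal mean $\alpha_{j,\infty}$ is therefore positive, and so is $M_1$. ∎

### 3.2 Equivalent formulation

Choose a smooth real periodic function $\chi$ that equals $\bar k\cdot\bar x$ near $\overline D$ and vanishes for $x_d\ge L+1$. Since the translates of $\overline D$ are disjoint, it suffices to cut off $\bar k\cdot\bar x$ near $\overline D$ and periodize. Set

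$$w=e^{-i\varepsilon\chi}u,\qquad b=(\bar k,0)-\nabla\chi,\qquad P_\varepsilon=(\nabla-i\varepsilon b)^2+\varepsilon^2k^2 .$$

Then $w$ is periodic, and near $\overline D$ we have $b=0$ and $w(x)=U^\varepsilon(\varepsilon x)$. Thus $w\in V$ satisfies

$$P_\varepsilon w=0\ \text{ in }Y_+,\qquad(\Delta+\varepsilon^2k_b^2)w=0\ \text{ in }D,\qquad\partial_\nu w|_-=\delta\,\partial_\nu w|_+\ \text{ on }\partial D.\tag{3.4}$$

At $x_d=H$, condition (2.2) reads

$$\partial_{x_d}w=A\varepsilon e^{-i\varepsilon k_dH}-\sum_\ell\beta_\ell\,\hat w_\ell\,e^{i\ell\cdot\bar x}.$$

Integrating by parts and using $\varepsilon^2/\delta=1/\mu$, we obtain, for all $v\in V$,

$$a_0(w,v)+p(w,v)+\frac1\delta\int_D\nabla w\cdot\nabla v^*-\frac{k_b^2}{\mu}\int_Dwv^*=A\varepsilon e^{-i\varepsilon k_dH}\,|\Gamma|\,\hat v_0^*,\tag{3.5}$$

where

$$p(w,v)=\int_{Y_+}\Big[i\varepsilon\,b\cdot(v^*\nabla w-w\nabla v^*)+\varepsilon^2(|b|^2-k^2)\,wv^*\Big]+|\Gamma|\sum_\ell(\beta_\ell-|\ell|)\,\hat w_\ell\hat v_\ell^* .$$

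Conversely, a solution of (3.5), continued above $Y$ by (2.2), has matching Cauchy data at $x_d=H$ and yields a solution of (2.1).

**Lemma 3.2.** *We have $|p(w,v)|\le C\varepsilon\|w\|\|v\|$ for all $w,v\in V$, and*

$$p(\phi,\phi)=-i\varepsilon k_d|\Gamma|\,\alpha_{0,\infty}^2+O(\varepsilon^2).$$

*Proof.* Since $\beta_\ell^2=|\ell|^2-2\varepsilon\bar k\cdot\ell-\varepsilon^2k_d^2$, we have, uniformly in $\ell\neq0$,

$$\beta_\ell=|\ell|-\varepsilon\,\bar k\cdot\ell/|\ell|+O(\varepsilon^2).\tag{3.6}$$

Together with $\beta_0=-i\varepsilon k_d$ and $\sum_\ell|\hat v_\ell|^2\le C\|v\|^2$, this gives the first claim.

Because $\phi$ is real, $\phi^*\nabla\phi-\phi\nabla\phi^*=0$ and $|\hat\phi_\ell|=|\hat\phi_{-\ell}|$. The term of order $\varepsilon$ in (3.6) is odd in $\ell$, so it cancels in the sum. The only contribution of order $\varepsilon$ to $p(\phi,\phi)$ thus comes from $\ell=0$, where $\hat\phi_0=\alpha_{0,\infty}$. ∎

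This cancellation is the counterpart of the antisymmetry of the first-order Green kernel used in [1].

### 3.3 Asymptotic expansions

Let $Y'=Y_+\cap\{x_d<L+2\}$ and

$$N(v)=\|v\|+\|v\|_{H^3(D)}+\|v\|_{H^3(Y')}.$$

Since $d\le3$, the norm $N(v)$ controls $v$ and $\nabla v$ uniformly on $D\cup Y'$.

We use three textbook facts of elliptic regularity [8, Chapter 4].

- **(E1)** If $v\in H^3(D)$ and $\int_Dv=0$, then
$$\|v\|_{H^3(D)}\le C\big(\|\Delta v\|_{H^1(D)}+\|\partial_\nu v\|_{H^{3/2}(\partial D)}\big).$$
- **(E2)** If $v\in V$, then
$$\|v\|_{H^3(Y')}\le C\big(\|P_\varepsilon v\|_{H^1(Y_+)}+\|v\|_{H^{5/2}(\partial D)}+\|v\|\big)$$
whenever the right side is finite. The constant is uniform because $P_\varepsilon$ is the Laplacian plus lower-order terms with uniformly smooth coefficients.
- **(E3)** A weak solution of (3.4) is smooth up to the wall and up to $\partial D$ from each side. In particular, $N(w)<\infty$.

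The first two facts do not involve $\delta$, and the third is used only qualitatively.

Let $w$ be any solution of (3.5). Define $c$, $z$ and $m$ by

$$c=\frac1{|D|}\int_Dw,\qquad w=c\,\phi+A\varepsilon\,\psi+z,\qquad m=|c|+|A|\varepsilon.\tag{3.7}$$

**• Estimate of the remainder $z$.** The resonance plays no role in this step.

**Lemma 3.3.** *We have*

$$N(z)\le C(\varepsilon+\delta)\,m,\qquad\|z\|_{H^3(D)}\le C(\varepsilon^2+\delta)\,m.$$

*Proof.* Put $K=m+N(z)$, so that $N(w)\le CK$. In $D$, the function $z=w-c$ has mean zero, and (3.4) gives $\Delta z=-\varepsilon^2k_b^2w$ and $\partial_\nu z|_-=\delta\,\partial_\nu w|_+$. By (E1) and the trace theorem,

$$\|z\|_{H^3(D)}\le C(\varepsilon^2+\delta)K.\tag{3.8}$$

For $v\in V_D$, equations (3.5) and (3.2) and Lemma 3.2 give

$$a_0(z,v)=A\varepsilon\,(e^{-i\varepsilon k_dH}-1)\,|\Gamma|\,\hat v_0^*-p(w,v)=O(\varepsilon K\|v\|).$$

Extend $z|_D$ to a function $\tilde z\in V$ with $\|\tilde z\|\le C\|z\|_{H^1(D)}$, and take $v=z-\tilde z\in V_D$. By coercivity,

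$$\|v\|^2\le C\,|a_0(z,v)-a_0(\tilde z,v)|\le C(\varepsilon K+\|\tilde z\|)\,\|v\|.$$

With (3.8), this yields $\|z\|\le C(\varepsilon+\delta)K$.

Finally, $\phi$ and $\psi$ are harmonic in $Y_+$. Hence $P_\varepsilon z=-(P_\varepsilon-\Delta)(c\phi+A\varepsilon\psi)$, which is $O(\varepsilon m)$ in $H^1(Y_+)$. By (E2) and the two bounds just proved, $\|z\|_{H^3(Y')}\le C(\varepsilon+\delta)K$.

Adding the three bounds gives $N(z)\le C(\varepsilon+\delta)(m+N(z))$. For small $\varepsilon_0$ we absorb $N(z)$ on the left, which proves the first claim. Then $K\le Cm$, and (3.8) gives the second. ∎

**• Evaluation of the amplitude $c$.** We now test the equation against $\phi$.

**Lemma 3.4.** *We have $|c-Ag_s|\le C\eta$ and $m\le C|u_0|(\varepsilon+|g_s|)$.*

*Proof.* Take $v=\phi$ in (3.5). Since $\phi=1$ in $D$, the two integrals over $D$ contribute exactly $-c\,k_b^2|D|/\mu$. By (3.3), the right side is $A\varepsilon\,\mathcal CM_1+O(|A|\varepsilon^2)$. On $\partial D$ we have $w=c+z$, so Lemmas 3.1–3.3 give

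$$\begin{aligned}
a_0(w,\phi)&=a_0(\phi,w)^*=-\int_{\partial D}(c+z)\,\partial_\nu\phi|_+=c\,\mathcal C+O\big((\varepsilon^2+\delta)m\big),\\
p(w,\phi)&=c\,p(\phi,\phi)+p(A\varepsilon\psi+z,\phi)=-i\varepsilon k_d|\Gamma|\alpha_{0,\infty}^2\,c+O\big(|A|\varepsilon^2+(\varepsilon^2+\delta)m\big).
\end{aligned}$$

By (3.3), the total coefficient of $c$ is

$$\mathcal C-\frac{k_b^2|D|}\mu-i\varepsilon k_d|\Gamma|\alpha_{0,\infty}^2=\mathcal C\Lambda .$$

Therefore

$$|\Lambda c-A\varepsilon M_1|\le C|A|\varepsilon^2+C(\varepsilon^2+\delta)\,m.\tag{3.9}$$

If $\mu\le2\mu_M$, then $\delta\le C\varepsilon^2$ and $|\Lambda|\ge|\operatorname{Im}\Lambda|\ge\varepsilon/C$. If $\mu>2\mu_M$, then $|\Lambda|\ge1/2$. In both cases $(\varepsilon^2+\delta)/|\Lambda|\le C(\varepsilon+\delta)$. Dividing (3.9) by $|\Lambda|$, we find

$$|c-Ag_s|\le C\varepsilon|Ag_s|+C(\varepsilon+\delta)\,m .$$

Insert $m\le|c-Ag_s|+|A|(\varepsilon+|g_s|)$ and absorb $|c-Ag_s|$ on the left. Both claims follow. ∎

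**• Existence and uniqueness.** If $u_0=0$, Lemmas 3.4 and 3.3 give $m=0$ and $z=0$, hence $w=0$. Thus (3.5) has at most one solution. Since $\delta\le1$ and $p=O(\varepsilon)$, the first three terms of (3.5) define a coercive form on $V$. The fourth term is compact by Rellich's theorem. The Fredholm alternative now gives existence.

### 3.4 Microscopic scattered field

It remains to compare (3.7) with the expansion of Section 2. Put

$$B=g_s\alpha_0-\varepsilon\alpha_1,\qquad B_\infty=g_s\alpha_{0,\infty}-\varepsilon\alpha_{1,\infty}.$$

By the definitions of $U_0$, $U_1^\varepsilon$ and $U_{\rm BL}^\varepsilon$,

$$E^\varepsilon(X)=e^{-i\bar k\cdot\bar X}\,r(X/\varepsilon),\qquad r=u-W,\tag{3.10}$$

where

$$W(x)=A\Big[\frac{\sin(\varepsilon k_dx_d)}{k_d}+B(x)+B_\infty\big(e^{i\varepsilon k_dx_d}-1\big)\Big].\tag{3.11}$$

**• Proof of Theorem 2.1.** First consider $x_d\le L+2$, and measure remainders in $W^{1,\infty}$. Since $\varepsilon x_d+B=g_s\phi+\varepsilon\psi$, Taylor's formula gives

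$$W=A(g_s\phi+\varepsilon\psi)+O(\eta).$$

By (3.7) and Lemmas 3.3 and 3.4, the same formula holds for $w$. It also holds for $u=e^{i\varepsilon\chi}w=w+O(\varepsilon m)$. Hence

$$|r|+|\nabla r|\le C\eta\qquad\text{for }x_d\le L+2.\tag{3.12}$$

Now let $x_d=L+1+t$ with $t\ge1$. Denote by $r_\ell$ and $W_\ell$ the Fourier coefficients of $r$ and $W$ at height $L+1$. The functions $u$ and $W$ contain the same incoming wave $u_0e^{-i\varepsilon k_dx_d}$, so (2.2) and (3.1) give

$$r(x)=r_0\,e^{i\varepsilon k_dt}+\sum_{\ell\ne0}\Big[r_\ell\,e^{-\beta_\ell t}+W_\ell\big(e^{-\beta_\ell t}-e^{-|\ell|t}\big)\Big]e^{i\ell\cdot\bar x}.$$

By (3.12), $|r_\ell|\le C\eta$ for all $\ell$. For $\ell\ne0$, formula (3.11) gives $\varepsilon|W_\ell|\le C\eta$, and (3.6) gives $\big|\beta_\ell-|\ell|\big|\le C\varepsilon\le|\ell|/2$. By the mean value theorem, the term of index $\ell\neq 0$ and its gradient are bounded by

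$$C\eta\,(1+|\ell|)(1+t)\,e^{-|\ell|t/2}.$$

For $t\ge1$ these bounds sum to at most $C\eta e^{-\gamma t}$, where $\gamma=\frac14\min_{\ell\ne0}|\ell|$. The term of index $0$ is $O(\eta)$, and its gradient is $O(\varepsilon\eta)$. Together with (3.12), this shows that at every height

$$|r|\le C\eta,\qquad|\nabla r|\le C\eta\,(\varepsilon+e^{-\gamma x_d}).$$

By (3.10), these bounds imply (2.3). ∎

## 4 Illustrations: the corrections are necessary

We now justify Remark 2.3. Consider normal incidence, $\bar k=0$, normalize $A=1$, and take $\chi=0$. Suppose that the liquid region is connected, as it is when $D$ is a ball. The assumption $\varepsilon+\delta\le\varepsilon_0$ remains in force.

**Proposition 4.1.**

1. *Fix any $\mu>0$. There is $C_\mu>0$ such that $\sup_{S_{\varepsilon L}}|\nabla E^\varepsilon|\ge|g_s|/C_\mu$ for all small $\varepsilon$.*
2. *Fix $\varepsilon$ and let $\mu\to0$. Then $g_s\to0$, but $\liminf\,\sup_{S_{\varepsilon L}}|E^\varepsilon|\ge\varepsilon^2/C$.*
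3. *Fix $\delta$ and let $\varepsilon\to0$. Then $g_s/\varepsilon\to M_1$, but $\liminf\,\varepsilon^{-1}\sup_{S_{\varepsilon L}}|E^\varepsilon|>0$.*

*Each of these statements contradicts (2.5).*

*Proof.* At normal incidence $\beta_\ell=\beta_{-\ell}$. Hence $u^*$ solves the same scattering problem as $u$, with incident amplitude $q_0^*$. By uniqueness,

$$u^*=(q_0^*/u_0)\,u,\qquad\text{and in particular}\quad|R_\varepsilon|=1.\tag{4.1}$$

*(1)* We first show that $\nabla_{\bar x}\alpha_0$ and $\nabla_{\bar x}\alpha_1$ are linearly independent on $S_L$. Suppose that $s_0\alpha_0+s_1\alpha_1$ has zero horizontal gradient there. It is then constant on $S_L$ by (3.1), constant in the liquid by analyticity, and zero by the condition at the wall. Thus $s_0+s_1x_d=0$ on $\partial D$, which forces $s_0=s_1=0$.

We can therefore choose two functionals $\lambda_0,\lambda_1$, each a finite real combination of horizontal derivatives at fixed points of $S_L$, such that $\lambda_i(\alpha_j)$ equals $1$ for $i=j$ and $0$ otherwise. By (3.11),

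$$\lambda_0(u)=g_s+\lambda_0(r),\qquad\lambda_1(u)=-\varepsilon+\lambda_1(r).$$

By (4.1), the product $\lambda_0(u)\lambda_1(u)^*$ is real. Put $s=|\lambda_0(r)|+|\lambda_1(r)|$ and take imaginary parts to obtain

$$\varepsilon\operatorname{Im}g_s\le s\,(|g_s|+\varepsilon+s)\le C_\mu\,s\,|g_s|.$$

The last step uses $\varepsilon=O(|g_s|)$ and the bound $s=O(\varepsilon|g_s|)$ from (2.4). By (3.3), $\operatorname{Im}g_s=k_d\alpha_{0,\infty}|g_s|^2$. After enlarging $C_\mu$, we get $s\ge\varepsilon|g_s|/C_\mu$. On the other hand, (3.10) gives $s\le C\varepsilon\sup_{S_{\varepsilon L}}|\nabla E^\varepsilon|$. This proves the claim.

*(2)* Letting $X_d\to\infty$ gives

$$\sup_{S_{\varepsilon L}}|E^\varepsilon|\ge|u_0|\,\big|R_\varepsilon+1+2ik_dB_\infty\big| .$$

As $\mu\to0$, we have $g_s\to0$ and $|1+2ik_dB_\infty|\to(1+4k_d^2\alpha_{1,\infty}^2\varepsilon^2)^{1/2}$. The claim follows from $|R_\varepsilon|=1$ and $\alpha_{1,\infty}>0$.

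*(3)* Here $\mu\to\infty$, so $\Lambda\to1$ and $g_s/\varepsilon\to M_1$. Suppose that $\sup_{S_{\varepsilon L}}|E^\varepsilon|=o(\varepsilon)$ along a sequence. By Lemmas 3.3 and 3.4, $N(w/\varepsilon)$ is bounded. A subsequence of $w/\varepsilon$ therefore converges in $C^1(\overline D)$ and in $C^1(\overline{Y'})$ to a function $h$. This function is harmonic in $D$ and in $Y'$, and it satisfies the transmission conditions.

By (3.11) and our supposition, $h=M_1\phi+\psi$ for $L<x_d<L+2$. By analyticity, the same holds in all of $Y'$. Thus $h=M_1$ on $\partial D$, and hence in $D$. The transmission condition then gives $\partial_\nu h|_+=0$. So $h$ is harmonic across $\partial D$ and equals $M_1$ everywhere. This is impossible, because $h$ vanishes at the wall and $M_1>0$. ∎
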